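\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathcal{A}_{\lambda}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title{A short proof of the solvability of the Jacobian-preserving\\
variational scheme for radial polyconvex elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\noindent
Miroshnikov and Tzavaras discretized radial elastodynamics in time by a
constrained minimization that keeps the Jacobian positive. They proved that
the minimizer exists, is unique, and solves the discrete equation of motion.
We give a short proof of this theorem and of the accompanying regularity
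result, under weaker hypotheses. All the constraints are absorbed into a
convex functional of the velocity alone, and the equation of motion follows
from one variation, which transfers volume between two sets.

\begin{center}
Mathematics Subject Classification: 35L70, 49J45, 49K15, 74B20, 74H20
\end{center}

\section{Introduction}

A radial motion $y(x,t)=w(R,t)\,x/R$, $R=|x|$, of an isotropic hyperelastic
ball in $\RR^3$ is governed by
\begin{equation}\label{PDE}
w_{tt}=\frac{1}{R^2}\,\partial_R\big(R^2\Phi_{,1}\big)
-\frac1R\big(\Phi_{,2}+\Phi_{,3}\big).
\end{equation}
The stored energy $\Phi$ depends on the principal stretches
$\nu_1,\nu_2,\nu_3$, and its partial derivatives $\Phi_{,j}$ are evaluated at
$(w_R,w/R,w/R)$. The motion makes physical sense only while its Jacobian
$w_R(w/R)^2$ is positive. This leads to polyconvex energies \cite{Ball77} such as
\begin{equation}\label{PHI}
\Phi=\sum_i\varphi(\nu_i)+\sum_{i<j}g(\nu_i\nu_j)+h(\nu_1\nu_2\nu_3),
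\end{equation}
in which $\varphi,g,h$ are convex and $h$ blows up at zero.

Demoulini, Stuart and Tzavaras approximated elastodynamics by successive
convex minimizations, in one dimension \cite{DST00} and then, using transport
identities for the minors \cite{Qin}, in three \cite{DST01}. Convergence of
the latter scheme to smooth solutions is proved in \cite{MT14}, and a
thermoelastic relative appears in \cite{KTV}. The scheme of \cite{DST01} does
not control the sign of the Jacobian. Molchanova \cite{Mol} imposes a sign
constraint, and derives the Euler--Lagrange equations assuming that the
Jacobian variable of the minimizer is bounded away from zero.

For radial motions no such assumption is needed, as Miroshnikov and Tzavaras
showed in \cite{MT12}. They take Ball's variables $\rho=R^3$, $\alpha=w^3$
from \cite{Ball82} and add $\beta=\alpha'/\alpha^{2/3}$ and
$\gamma=\alpha^{2/3}$, where $'=\partial_\rho$. The stored energy then becomes
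a convex function $G$ of
\begin{equation}\label{Z}
Z=\Big(\beta\rho^{2/3},\ \frac{\alpha}{\rho},\ \frac{\gamma}{\rho^{2/3}},\
\frac32\gamma'\rho^{1/3},\ \alpha'\Big),
\end{equation}
whose last entry is the Jacobian. In their scheme $\alpha,\beta,\gamma$ are
separate unknowns. A step of length $\tau>0$ from the state
$(\alpha_0,\beta_0,\gamma_0,v_0)$ minimizes
\begin{equation}\label{I}
I(\alpha,\beta,\gamma,v)=\int_0^1\frac12(v-v_0)^2+G(Z)\,d\rho
\end{equation}
subject to $\alpha(0)\ge0$, $\alpha(1)=\lambda$, $\alpha'>0$ and
\begin{equation}\label{CONSTR}
\alpha=\alpha_0+3\tau\alpha_0^{2/3}v,\qquad
\beta=\beta_0+3\tau v',\qquad
\gamma=\gamma_0+2\tau\alpha_0^{1/3}v .
\end{equation}
The main result of \cite{MT12} is that this problem has a unique minimizer,
which solves a time-discrete form of \eqref{PDE} and inherits the
integrability and the smoothness of the previous state.

We prove this result in full, as Theorems \ref{EXIST}--\ref{REG} below. The
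proof in \cite{MT12} follows seven weakly convergent sequences, uses the
theorems of de la Vall\'ee Poussin and Egorov to obtain an admissible limit,
proves lower semicontinuity by truncation, and estimates six difference
quotients separately. Three observations replace these steps.
\begin{itemize}
\item[(a)] Once $h$ is set to $+\infty$ on $(-\infty,0]$, every velocity with
$v(1)=0$ and finite energy is admissible. In particular, the conditions
$\alpha(0)\ge0$ and $\alpha\in W^{1,1}(0,1)$ hold automatically. The problem
is therefore an unconstrained one on a space isometric to a single Lebesgue
space, and Fatou's lemma gives the required semicontinuity.
\item[(b)] The integrand is convex along each variation, so its difference
quotients are monotone. Finiteness of the energy is then enough to
differentiate under the integral, and no derivative of the stored energy has
to be estimated.
\item[(c)] The equation of motion says that one explicit function $P$ is
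constant. If it is not, moving a little volume from a set where $P$ is large
to a set where $P$ is small lowers the energy.
\end{itemize}

Several ingredients are borrowed. The device of varying the Jacobian only
where it stays away from $0$ and $\infty$ is used in \cite{MT12}, following
Ball \cite{Ball82}. The same two papers obtain regularity by inverting a
monotone stress relation, as we do. The fact used in (b) is standard in
convex analysis, and (c) is the classical two-set proof of the du
Bois-Reymond lemma. General results on the validity of Euler--Lagrange
equations can be found in \cite{FM,KK}. We use none of them, and no result of
\cite{MT12}.

Sections \ref{secprel} and \ref{secscheme} fix the hypotheses and describe the
scheme. Existence and uniqueness are proved in Section \ref{secexist}, the
equation of motion and the entropy inequality in Section \ref{secEL}, and
regularity in Section \ref{secreg}.

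\section{Preliminaries}\label{secprel}

Put $\psi(x)=\varphi(x^{1/3})$. For radial motions the energy \eqref{PHI} is
$\Phi(\nu_1,\nu_2,\nu_2)=G(\Omega(\nu_1,\nu_2))$, where
\begin{align*}
\Omega(\nu_1,\nu_2)&=\big(\nu_1,\ \nu_2^3,\ \nu_2^2,\ \nu_1\nu_2,\ \nu_1\nu_2^2\big),\\
G(z)&=\varphi(z_1)+2\psi(z_2)+g(z_3)+2g(z_4)+h(z_5).
\end{align*}
Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] The functions $\varphi,\psi,g:\RR\to[0,\infty)$ and
$h:(0,\infty)\to[0,\infty)$ are convex and $C^1$, and $h(x)\to\infty$ as
$x\to0+$.
\item[(H2)] There are $1<p,q<\infty$ and $C>0$ such that, for $(f,l)$ equal to
$(\varphi,3p)$, $(\psi,p)$ or $(g,q)$,
\[
C^{-1}|x|^l-C\le f(x)\le C(1+|x|^l),\qquad x\in\RR .
\]
\end{itemize}
In Section \ref{secreg} we also assume that $h$ is strictly convex. All of
this follows from (A1)--(A3) of \cite{MT12}, where the limits in (A3) are
used as $|x|\to\infty$. That paper further assumes $C^2$ smoothness,
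superlinear growth of $h$, and bounds (A4) on the derivatives. We do not use
these.

We set $h=+\infty$ on $(-\infty,0]$. Then $G:\RR^5\to[0,\infty]$ is convex and
lower semicontinuous, and it is $C^1$ on the set $\{z_5>0\}$ where it is
finite. Lebesgue spaces are taken over $(0,1)$, and the word ``local'' and the
subscript $\loc$ refer to the intervals $[\delta,1]$, $0<\delta<1$. Elements of
$W^{1,1}_{\loc}$ are identified with their continuous representatives. We write
\[
E=L^{3p}\times L^p\times L^q\times L^q,\qquad m=\max(3p,q),
\]
so that $L^m_{\loc}=L^{3p}_{\loc}\cap L^q_{\loc}$. By (H2) and the definition
of $h$, for a measurable $Z:(0,1)\to\RR^5$,
\begin{equation}\label{FINITE}
G(Z)\in L^1\quad\Longleftrightarrow\quad
(Z_1,\dots,Z_4)\in E\ \text{ and }\ h(Z_5)\in L^1,
\end{equation}
and in that case $Z_5>0$ a.e.

\section{Variational Approximation Scheme}\label{secscheme}

As in \cite{MT12}, let $X$ consist of the quadruples $(\alpha,\beta,\gamma,v)$
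with
\[
\alpha\in W^{1,1}(0,1),\quad \gamma,v\in W^{1,1}_{\loc},\quad v\in L^2,\quad
\rho^{2/3}v'\in L^{3p},\quad (Z_1,\dots,Z_4)\in E,
\]
where $Z$ is given by \eqref{Z}. Fix $\tau,\lambda>0$ and a previous state
$(\alpha_0,\beta_0,\gamma_0,v_0)\in X$, with associated vector $Z^0$, such that
\begin{equation}\label{DATA}
\alpha_0\ge0,\qquad \alpha_0(1)=\lambda,\qquad \alpha_0'>0\ \text{a.e.},\qquad
G(Z^0)\in L^1 .
\end{equation}
No relation between $\alpha_0$, $\beta_0$ and $\gamma_0$ is assumed. The
admissible set is
\[
\A=\big\{(\alpha,\beta,\gamma,v)\in X:\ \alpha(0)\ge0,\ \alpha(1)=\lambda,\
\alpha'>0\ \text{a.e.},\ I<\infty,\ \eqref{CONSTR}\ \text{holds}\big\}.
\]

The radius and the two stretches of the previous state are
\[
w_0=\alpha_0^{1/3},\qquad s=\rho^{-1/3}w_0,\qquad
r=3\rho^{2/3}w_0'=\alpha_0'/s^2 .
\]
Since $\alpha_0$ is continuous and positive on $(0,1]$, all powers of $w_0$
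and of $s$ belong to $W^{1,1}_{\loc}$. The partial derivatives of $\Omega$ at
$(r,s)$ are
\[
\Omega_1=(1,\,0,\,0,\,s,\,s^2),\qquad \Omega_2=(0,\,3s^2,\,2s,\,r,\,2rs).
\]
For $v\in W^{1,1}_{\loc}$ the constraints \eqref{CONSTR} give
$Z=Z^0+\tau\LL v$, where, by the product rule,
\begin{equation}\label{L}
\begin{aligned}
\LL v&:=\Big(3\rho^{2/3}v',\ \frac{3w_0^2v}{\rho},\ \frac{2w_0v}{\rho^{2/3}},\
3\rho^{1/3}(w_0v)',\ 3(w_0^2v)'\Big)\\
&\phantom{:}=3\rho^{2/3}v'\,\Omega_1+\rho^{-1/3}v\,\Omega_2 .
\end{aligned}
\end{equation}
Eliminating $v'$ between the last entry and the first or the fourth, we get
\begin{equation}\label{JAC}
\alpha'-\alpha_0'=s^2(Z_1-Z_1^0)+2\tau rs\rho^{-1/3}v
=s(Z_4-Z_4^0)+\tau rs\rho^{-1/3}v .
\end{equation}

The discrete stresses are
\begin{equation}\label{G12}
\begin{aligned}
G_1&=DG(Z)\cdot\Omega_1=\varphi'(Z_1)+2s\,g'(Z_4)+s^2h'(\alpha'),\\
G_2&=DG(Z)\cdot\Omega_2=6s^2\psi'(Z_2)+2s\,g'(Z_3)+2r\,g'(Z_4)+2rs\,h'(\alpha'),
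\end{aligned}
\end{equation}
and the time-discrete form of \eqref{PDE} is
\begin{equation}\label{EL}
\frac{v-v_0}{\tau}=\big(3\rho^{2/3}G_1\big)'-\rho^{-1/3}G_2 .
\end{equation}
In \cite{MT12} the time step is called $h$, and the energy is written in terms
of the vector
$\Xi=(Z_1,Z_2,Z_2,\rho^{1/3}Z_3,\rho^{1/3}Z_4,\rho^{1/3}Z_4,\rho^{2/3}Z_5)$.
The functional $I$ and the stresses $G_1,G_2$ are the same as here.

\section{Existence of minimizers}\label{secexist}

Let
\[
V=\{v\in W^{1,1}_{\loc}:\ v(1)=0,\ \rho^{2/3}v'\in L^{3p}\},\qquad
\|v\|_V=\|\rho^{2/3}v'\|_{L^{3p}} .
\]
The map $v\mapsto\rho^{2/3}v'$ is an isometry of $V$ onto $L^{3p}$, so $V$ is a
reflexive Banach space. Define $J:V\to[0,\infty]$ by
\[
J(v)=\int_0^1\frac12(v-v_0)^2+G(Z^0+\tau\LL v)\,d\rho .
\]

\begin{lmm}[\bf Removal of the constraints]\label{REDUCE}
The map $(\alpha,\beta,\gamma,v)\mapsto v$ is a bijection from $\A$ onto
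$\{v\in V:J(v)<\infty\}$, and it carries $I$ to $J$.
\end{lmm}

\begin{proof}
An element of $\A$ is determined by $v$ through \eqref{CONSTR}. The condition
$\alpha(1)=\alpha_0(1)$ gives $v(1)=0$. Hence $v\in V$ and $J(v)=I<\infty$.

Conversely, let $v\in V$ with $J(v)<\infty$, and define $\alpha,\beta,\gamma$
by \eqref{CONSTR}. Then $\alpha,\gamma\in W^{1,1}_{\loc}$, $\alpha(1)=\lambda$
and $v\in L^2$. By \eqref{FINITE}, $(Z_1,\dots,Z_4)\in E$ and $\alpha'>0$ a.e.
Being increasing, $\alpha$ has a limit in $[-\infty,\lambda)$ as $\rho\to0$.
This limit is $0$, because $Z_2=\alpha/\rho$ is integrable and $1/\rho$ is not.
Thus $\int_0^1|\alpha'|\,d\rho=\lambda$, so $\alpha\in W^{1,1}(0,1)$ with
$\alpha(0)=0$, and the quadruple lies in $\A$.
\end{proof}

\begin{thm}[\bf Existence and uniqueness]\label{EXIST}
Under \eqref{DATA}, the functional $I$ has exactly one minimizer in $\A$.
\end{thm}

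\begin{proof}
By Lemma \ref{REDUCE} it suffices to minimize $J$ over $V$. A convex, lower
semicontinuous function from a reflexive Banach space to $[0,\infty]$ attains
its minimum if it is finite somewhere and tends to $\infty$ with the norm
\cite[Corollary 3.23]{Brezis}. Now $J$ is convex, $J(0)<\infty$ by
\eqref{DATA}, and (H2) gives
\[
J(v)\ge C^{-1}\big\|Z_1^0+3\tau\rho^{2/3}v'\big\|_{L^{3p}}^{3p}-C .
\]
If $v_n\to v$ in $V$, then $v_n(\rho)=-\int_\rho^1v_n'\to v(\rho)$ for each
$\rho>0$, and $v_n'\to v'$ a.e.\ along a subsequence. Along that subsequence
$\LL v_n\to\LL v$ a.e., so Fatou's lemma shows that each set $\{J\le c\}$ is
closed. Hence a minimizer exists. It is unique because the term
$\frac12(v-v_0)^2$ is strictly convex.
\end{proof}

\begin{Remark}
The total energy does not increase. Indeed, for the minimizer $v$ and
$0<\eps<1$, the convexity of $G$ gives
\[
0\le\frac{J((1-\eps)v)-J(v)}{\eps}
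\le\int_0^1\frac\eps2v^2-v(v-v_0)+G(Z^0)-G(Z)\,d\rho .
\]
Letting $\eps\to0$ and using $v(v-v_0)\ge\frac12v^2-\frac12v_0^2$, we obtain
$\int_0^1\frac12v^2+G(Z)\le\int_0^1\frac12v_0^2+G(Z^0)$.
\end{Remark}

\section{Euler--Lagrange Equations}\label{secEL}

The next lemma supplies all the integrability that the argument needs.

\begin{lmm}[\bf Differentiation]\label{DIFF}
Let $Z,Y:(0,1)\to\RR^5$ be measurable, with $G(Z)\in L^1$ and
$(Y_1,\dots,Y_4)\in E$. Suppose that $Y_5$ is bounded and vanishes outside
$\{1/k\le Z_5\le k\}$ for some $k\ge1$. Then $G(Z+\eps Y)\in L^1$ for small
$|\eps|$, $DG(Z)\cdot Y\in L^1$, and
\[
\frac{d}{d\eps}\Big|_{\eps=0}\int_0^1G(Z+\eps Y)\,d\rho
=\int_0^1DG(Z)\cdot Y\,d\rho .
\]
\end{lmm}

\begin{proof}
Choose $\eps_0>0$ with $\eps_0\|Y_5\|_\infty\le1/(2k)$. For $|\eps|\le\eps_0$
we have
\[
h(Z_5+\eps Y_5)\le h(Z_5)+\max_{[1/(2k),\,2k]}h ,
\]
so $G(Z+\eps Y)\in L^1$ by \eqref{FINITE}. By convexity the quotient
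$(G(Z+\eps Y)-G(Z))/\eps$ is nondecreasing in $\eps$. It therefore lies between
its values at $\pm\eps_0$, which are integrable. It tends to $DG(Z)\cdot Y$
a.e.\ as $\eps\to0$, and dominated convergence applies.
\end{proof}

\begin{thm}[\bf Weak form]\label{WEAK}
Assume \eqref{DATA} and $\alpha_0'\in L^{3p}_{\loc}\cap L^q_{\loc}$. Then the
minimizer satisfies
\[
\rho^{2/3}G_1\in W^{1,1}_{\loc},\qquad \rho^{-1/3}G_2\in L^1_{\loc},\qquad
\alpha'\in L^{3p}_{\loc}\cap L^q_{\loc},
\]
and \eqref{EL} holds. Equivalently, for a.e.\ $\rho\in(0,1)$,
\[
3\rho^{2/3}G_1(\rho)=\int_1^\rho\Big(\sigma^{-1/3}G_2(\sigma)
+\frac{v(\sigma)-v_0(\sigma)}{\tau}\Big)d\sigma+\mathrm{const}.
\]
\end{thm}

\begin{proof}
By hypothesis $r\in L^m_{\loc}$, while $s^{\pm1}$ and $v$ are locally bounded.
The two expressions in \eqref{JAC} then give $\alpha'\in L^{3p}_{\loc}$ and
$\alpha'\in L^q_{\loc}$, respectively.

\smallskip
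{\it Step 1. The function $P$.}
For $\mu\in W^{1,1}_{\loc}$, substituting $u=\mu/(3w_0^2)$ into \eqref{L} gives
\begin{equation}\label{LU}
\LL u=\mu'\,\frac{\Omega_1}{s^2}+\mu N,\qquad
N:=\frac{s\Omega_2-2r\Omega_1}{3\alpha_0}
=\frac{(-2r,\ 3s^3,\ 2s^2,\ -rs,\ 0)}{3\alpha_0}.
\end{equation}
Define
\[
T=\frac{G_1}{s^2},\qquad
a=DG(Z)\cdot N+\frac{v-v_0}{3\tau w_0^2}
=\frac{sG_2-2rG_1}{3\alpha_0}+\frac{v-v_0}{3\tau w_0^2}.
\]
Here $T$ is the discrete radial Cauchy stress. The entries of $N$ lie in
$L^m_{\loc}$ and the last one is zero. Lemma \ref{DIFF} with
$Y=\chi_{(\delta,1)}N$ therefore shows that $a\in L^1_{\loc}$. Hence
\[
P(\rho)=T(\rho)+\int_\rho^1a(\sigma)\,d\sigma
\]
is measurable and finite a.e.

\smallskip
{\it Step 2. $P$ is constant a.e.}
Otherwise there is a number $c$ for which $\{P<c\}$ and $\{P>c\}$ both have
positive measure. Since $0<\alpha'<\infty$ a.e., their respective
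intersections $S_-$ and $S_+$ with $\{\rho>1/k,\ 1/k\le\alpha'\le k\}$ have
positive measure for some $k>1$. Let
\[
\mu(\rho)=\frac{|S_-\cap(0,\rho)|}{|S_-|}-\frac{|S_+\cap(0,\rho)|}{|S_+|},
\qquad u=\frac{\mu}{3w_0^2}.
\]
The function $\mu$ is Lipschitz and vanishes on $[0,1/k]$ and at $1$. By
\eqref{LU}, the first four entries of $\LL u$ lie in $L^m$, and the last one is
\[
\mu'=\frac{\chi_{S_-}}{|S_-|}-\frac{\chi_{S_+}}{|S_+|}.
\]
Thus $u$ is a bounded element of $V$, and Lemma \ref{DIFF} applies to
$Y=\tau\LL u$. As $v$ minimizes $J$ over the whole of $V$,
\[
0=\frac1\tau\,\frac{d}{d\eps}\Big|_{\eps=0}J(v+\eps u)
=\int_0^1\frac{v-v_0}{\tau}\,u+DG(Z)\cdot\LL u\,d\rho
=\int_0^1T\mu'+a\mu\,d\rho .
\]
The last integrand is in $L^1$ and so is $a\mu$, so we may integrate $a\mu$ by
parts. This yields the contradiction
\[
0=\int_0^1P\mu'\,d\rho
=\frac1{|S_-|}\int_{S_-}P\,d\rho-\frac1{|S_+|}\int_{S_+}P\,d\rho<c-c=0 .
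\]

\smallskip
{\it Step 3. The equation.}
By Step 2, $T\in W^{1,1}_{\loc}$ and $T'=a$. Therefore
$3\rho^{2/3}G_1=3w_0^2T\in W^{1,1}_{\loc}$. Since $6w_0w_0'T=2rG_1/w_0$ and
$s/w_0=\rho^{-1/3}$,
\[
\big(3\rho^{2/3}G_1\big)'=3w_0^2a+\frac{2rG_1}{w_0}
=\rho^{-1/3}G_2+\frac{v-v_0}{\tau}.
\]
This is \eqref{EL}, and it also shows that $\rho^{-1/3}G_2\in L^1_{\loc}$.
\end{proof}

The minimizer again satisfies the hypotheses of Theorem \ref{WEAK}, so the step
can be repeated indefinitely. The computation made in \cite{MT12} for smooth
solutions of the scheme now applies to the minimizer itself.

\begin{cor}[\bf Entropy inequality]
Under the hypotheses of Theorem \ref{WEAK}, a.e.\ in $(0,1)$,
\[
\frac1\tau\Big(\frac{v^2}2+G(Z)-\frac{v_0^2}2-G(Z^0)\Big)
\le\big(3\rho^{2/3}G_1v\big)' .
\]
\end{cor}

\begin{proof}
By the product rule in $W^{1,1}_{\loc}$, \eqref{EL} and \eqref{L},
\[
\tau\big(3\rho^{2/3}G_1v\big)'=v(v-v_0)+DG(Z)\cdot(Z-Z^0).
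\]
The claim follows from the convexity of $\frac12v^2+G(Z)$.
\end{proof}

\section{Regularity}\label{secreg}

\begin{thm}[\bf Regularity]\label{REG}
Assume \eqref{DATA} and let $h$ be strictly convex on $(0,\infty)$. If
$\alpha_0,\gamma_0\in C^1(0,1]$ and $\beta_0\in C(0,1]$, then the minimizer
satisfies $\alpha,\gamma,v\in C^1(0,1]$ and $\beta\in C(0,1]$, and $\alpha'>0$
at every point of $(0,1]$.
\end{thm}

\begin{proof}
Theorem \ref{WEAK} applies, so $G_1$ agrees a.e.\ with a function
$\bar G_1\in C(0,1]$. The functions $r$, $s$, $Z^0$ and $v$ are continuous on
$(0,1]$. Hence \eqref{JAC} gives $Z_1=\alpha'/s^2+f_1$ and
$Z_4=\alpha'/s+f_4$ a.e., with $f_1,f_4\in C(0,1]$. By \eqref{G12},
$F(\alpha'(\rho),\rho)=\bar G_1(\rho)$ a.e., where
\[
F(x,\rho)=\varphi'(x/s^2+f_1)+2s\,g'(x/s+f_4)+s^2h'(x),\qquad x>0 .
\]
The function $F$ is continuous, its three terms are nondecreasing in $x$, and
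the last is strictly increasing. Convexity, (H1) and (H2) give
$h'(0+)=-\infty$ and $\varphi'(+\infty)=+\infty$, so $F(\cdot,\rho)$ maps
$(0,\infty)$ onto $\RR$. Let $\xi(\rho)>0$ be the unique solution of
$F(\xi,\rho)=\bar G_1(\rho)$.

If $0<x_-<\xi(\rho_0)<x_+$, the inequalities
$F(x_-,\rho)<\bar G_1(\rho)<F(x_+,\rho)$ hold at $\rho_0$. They persist near
$\rho_0$, where they force $x_-<\xi(\rho)<x_+$. Thus $\xi$ is continuous. Since
$\alpha$ is absolutely continuous and $\alpha'=\xi$ a.e., we have
$\alpha\in C^1(0,1]$ and $\alpha'=\xi>0$. Finally, \eqref{CONSTR} gives first
$v\in C^1(0,1]$, and then $\gamma\in C^1(0,1]$ and $\beta\in C(0,1]$.
\end{proof}

\end{document}
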